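# A short proof of the stability of local Riemannian Ricci curvature lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Nobili, Renzi and Vitillaro proved that the local RCD condition is stable under pointed measured Gromov convergence. We give a short proof. We pass an elementary local HWI inequality to the limit for a fixed Lipschitz function, and then apply a curvature-free slope estimate to the limit measure restricted to a ball. The argument also shows that infinitesimal Hilbertianity is stable under a local CD(K,∞) bound alone.

## 1. Introduction

### Definitions

Metric measure spaces $(X,d,m)$ are complete and separable, with $m$ finite on bounded sets. We write $S\Subset U$ if $\operatorname{dist}(S,X\setminus U)>0$. Let $\mathrm{Lip}_0(U)$ be the set of Lipschitz functions on $X$ whose support is bounded and $\Subset U$. The asymptotic Lipschitz constant $\operatorname{lip}_a f(z)=\inf_{\varepsilon>0}\mathrm{Lip}(f|_{B_\varepsilon(z)})$ is upper semicontinuous. The Cheeger energy is
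$$\mathrm{Ch}_m(f)=\inf\Big\{\liminf_j\int(\operatorname{lip}_a f_j)^2\,dm:\ f_j\in \mathrm{Lip}_0(X),\ f_j\to f\text{ in }L^2(m)\Big\},$$
and $H^{1,2}(m)=\{\mathrm{Ch}_m<\infty\}$. An open set $U$ is (infinitesimally) *Hilbertian* if
$$\mathrm{Ch}_m(f+g)+\mathrm{Ch}_m(f-g)=2\mathrm{Ch}_m(f)+2\mathrm{Ch}_m(g)$$
for all $f,g\in H^{1,2}(m)$ with supports $\Subset U$.

For a boundedly supported probability measure with Lebesgue decomposition $\mu=\rho m+\mu^s$, put
$$\mathcal U_N(\mu|m)=\int_{\{\rho>0\}}\rho^{1-1/N}dm,\qquad \mathrm{Ent}_m(\mu)=\int\rho\log\rho\,dm\quad(+\infty\text{ if }\mu^s\neq0).$$
Let $w_\mu$ equal $1/\rho$ almost everywhere for $\rho m$, and $0$ almost everywhere for $\mu^s$. For $0<t<1$ and $N>1$ let
$$\tau^{(t)}_{K,N}(\theta)=t^{1/N}\Big(\frac{\sin ta}{\sin a}\Big)^{1-1/N},\qquad a^2=\frac{K\theta^2}{N-1}.$$
The quotient means $t$ if $a=0$ and $+\infty$ if $a^2\ge\pi^2$. The coefficient is nondecreasing in $K$ and continuous in $(K,N,\theta)$, with values in $(0,\infty]$. Put $\tau^{(t)}_{K,1}=\lim_{N\downarrow1}\tau^{(t)}_{K,N}$.

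A pair $(\mu_0,\mu_1)$ *satisfies* $\mathrm{CD}(K,N)$ if it is joined by an optimal geodesic plan $\Pi$ whose marginals $\mu_t=(e_t)_\#\Pi$ obey, for all $0<t<1$ and $N'\ge N$,
$$\mathcal U_{N'}(\mu_t|m)\ge\int\Big[\tau^{(1-t)}_{K,N'}(|\gamma|)\,w_{\mu_0}(\gamma_0)^{1/N'}+\tau^{(t)}_{K,N'}(|\gamma|)\,w_{\mu_1}(\gamma_1)^{1/N'}\Big]d\Pi(\gamma).\tag{1}$$
Here $e_t(\gamma)=\gamma_t$, $|\gamma|=d(\gamma_0,\gamma_1)$ and $0\cdot\infty=0$. For $\mathrm{CD}(K,\infty)$ one requires instead
$$\mathrm{Ent}_m(\mu_t)\le(1-t)\mathrm{Ent}_m(\mu_0)+t\,\mathrm{Ent}_m(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).\tag{2}$$
We say that *$m$ is $\mathrm{CD}(K,N)$ on* a bounded set $B$ if every pair with bounded densities concentrated on $B$ satisfies $\mathrm{CD}(K,N)$. The geodesics may leave $B$.

Following [ANRV], a Hilbertian open set $\Omega$ is $\mathrm{RCD}_{loc}(K(\cdot),N(\cdot))$, with local radius $r(\cdot)\in(0,\infty]$, if for every $x\in\Omega$:

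* (a) every pair whose supports are bounded, contained in $\operatorname{supp}m$ and $\Subset B_{r(x)/2}(x)$ satisfies $\mathrm{CD}(K(x),N(x))$;
* (b) the ball $B_{r(x)/2}(x)$ is Hilbertian.

Condition (b) is automatic when the ball lies in $\Omega$. That is the tacit convention of [ANRV]; see Step 2 in the proof of their Proposition 5.1. Some such convention is necessary. Otherwise a compact reversible Finsler manifold that is Riemannian only on $\Omega$, taken as a constant sequence with $r=\infty$, would contradict the last assertion of the theorem.

**Theorem 1** ([ANRV, Theorem 1.1]). *Let $(X_n,d_n,m_n,x_n)$ converge to $(X_\infty,d_\infty,m_\infty,x_\infty)$ in the pointed measured Gromov sense, with realization $(Z,d)$. Let $\Omega_n\subseteq X_n$ and $\Omega_\infty\subseteq X_\infty$ be open, and let $\Omega_n$ be $\mathrm{RCD}_{loc}(K_n(\cdot),N_n(\cdot))$ with local radius $r_n(\cdot)$. Suppose that every $x\in\Omega_\infty$ is a limit of points $y_n\in\Omega_n$ with*
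$$\liminf_n r_n(y_n)>0,\quad K_\infty(x):=\liminf_nK_n(y_n)>-\infty,\quad N_\infty(x):=\limsup_nN_n(y_n)<\infty .$$
*Then $\Omega_\infty$ is $\mathrm{RCD}_{loc}(K_\infty(\cdot),N_\infty(\cdot))$ with local radius $r_\infty(x)=\frac14\liminf_n r_n(y_n)$. If $r_\infty(x)=\infty$ for some $x$, then $X_\infty$ is $\mathrm{RCD}(K_\infty(x),N_\infty(x))$.*

The convergence means that all the spaces are isometrically embedded in the complete separable space $Z$, that $x_n\to x_\infty$, and that $m_n\to m_\infty$ against bounded continuous functions with bounded support. We write $m_n\rightharpoonup m_\infty$. If $K_\infty(x)=+\infty$, read it as any real number. Our proof uses hypothesis (a) only for bounded densities, and it does not need the full-support assumption made in [ANRV].

### Previous results

The stability of the global CD condition is due to Sturm [St] and Lott–Villani [LV]. That of the global RCD condition is due to Ambrosio–Gigli–Savaré [AGS2] and Gigli–Mondino–Savaré [GMS]. The local problem was raised by Honda and Sun [HS].

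The only proof of Theorem 1 that I know of is the one in [ANRV]. Its hard part is the Hilbertianity of the limit, which is obtained through the following chain:

1. density bounds for Wasserstein geodesics, and a local Poincaré inequality;
2. Sobolev inequalities and Gaussian heat kernel bounds on John domains;
3. an evolution variational inequality with a boundary error;
4. strong displacement convexity and essential non-branching;
5. the polygonal approximation of test plans from [NRV], which gives Mosco convergence.

### What is new

We replace this whole chain by two short lemmas (Section 3). They prove the following statement.

**Theorem 2.** *Let $m_n\rightharpoonup m$ on $Z$, let $B\subseteq Z$ be bounded and open, and let $k\ge0$. If every $m_n$ is $\mathrm{CD}(-k,\infty)$ on $B$, and $B$ is Hilbertian for every $m_n$, then $B$ is Hilbertian for $m$.*

In [ANRV] such a conclusion needs an additional hypothesis. It is either asymptotically nonnegative curvature (Proposition 5.1), or convexity along *all* geodesics (Theorem 8.1), which is derived there under a doubling assumption.

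The idea comes from the global theory. Gigli [Gi] used that the slope of a $K$-convex entropy is lower semicontinuous along converging spaces. In [GMS] this is combined with the identity $|\partial^-\mathrm{Ent}|^2(\rho m)=4\mathrm{Ch}(\sqrt\rho)$, proved in [AGS1] under a global curvature bound. Our observation is that the two halves of this identity can be used separately.

* The inequality "$\le$" is needed only on the approximating spaces, and for densities supported in $B$ it has an elementary local proof.
* The inequality "$\ge$" is needed only on the limit. It involves no curvature, so it applies to the restricted measure $m|_B$, however irregular $\partial B$ may be.

Sections 4 and 5 localize two classical arguments. They are included so that no result of [ANRV] or [NRV] is used. We do not reprove the other theorems of [ANRV].

## 2. Standard facts

Besides basic properties of weak convergence and of $W_2$, we use four facts. None involves curvature.

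**(F1)** Relaxing the pointwise slope instead of $\operatorname{lip}_a$, as in [ANRV], gives the same energy [AGS3]. The energy is $L^2$-lower semicontinuous and equals $\int|\nabla f|^2dm$, where $|\nabla f|$ is the minimal weak gradient. One has $|\nabla f|=|\nabla g|$ a.e. on $\{f=g\}$, and $|\nabla|f||=|\nabla f|$. These objects do not change when the space is isometrically embedded in a larger one [AGS1, DGP]. We therefore work on $Z$ throughout.

**(F2)** There is a linear differential $D$ from $H^{1,2}(m)$ to an $L^2$-normed $L^\infty$-module, with $|Df|=|\nabla f|$ and with $D(fg)=fDg+gDf$ for bounded $f,g$ [GP, §4.1].

**(F3)** [AGS1, Theorem 7.4]. For any finite measure $m$ on $Z$ and any probability measure $\mu=\rho m$ of finite entropy,
$$2\sqrt{\mathrm{Ch}_m(\sqrt\rho)}\le\limsup_{W_2(\nu,\mu)\to0}\frac{(\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\nu))^+}{W_2(\mu,\nu)} .$$

We need this only for bounded $\rho$. In that case it follows at once from [AGS1, Proposition 4.22 and Lemma 6.1], which [ANRV] also uses. Indeed, along the $L^2$ gradient flow $\rho_t$ of $\frac12\mathrm{Ch}_m$, those results say that the entropy drops by $J_t=4\int_0^t\mathrm{Ch}_m(\sqrt{\rho_s})\,ds$, while $W_2^2(\mu,\rho_tm)\le tJ_t$. The quotient is thus at least $\sqrt{J_t/t}$, and one lets $t\downarrow0$.

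**(F4)** For $N>1$, $\mathcal U_N(\mu|m)$ is jointly upper semicontinuous under weak convergence of the finite measures $\mu$ and $m$. See [LV, Theorem B.33] or [Vi, Theorem 29.20(i)]. These are stated for compact spaces, which suffices because $Z$ embeds topologically in the Hilbert cube.

We also recall that, for bounded densities with bounded supports, **(1) implies (2) along the same plan** [St]. Indeed, $\tau^{(t)}_{K,N'}(\theta)=t+K\theta^2t(1-t^2)/(6N')+O(N'^{-2})$ uniformly for bounded $\theta$. So the right side of (1) equals
$$(1-t)\,\mathcal U_{N'}(\mu_0|m)+t\,\mathcal U_{N'}(\mu_1|m)+\tfrac{K}{2N'}t(1-t)W_2^2(\mu_0,\mu_1)+o(1/N'),$$
and $N'(1-\mathcal U_{N'})\to\mathrm{Ent}_m$ as $N'\to\infty$.

## 3. Proof of Theorem 2

We begin with a remark on cutoffs.

**(C)** *If $f\in H^{1,2}(m)$ has support $\Subset B$, there are $f_j\in\mathrm{Lip}_0(B)$ with $f_j\to f$ in $L^2(m)$ and $\int(\operatorname{lip}_af_j)^2dm\to\mathrm{Ch}_m(f)$.*

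To see this, take an optimal sequence $g_j$ in the definition of $\mathrm{Ch}_m(f)$. Choose $\chi\in\mathrm{Lip}_0(B)$ with $0\le\chi\le1$ and $\chi=1$ near $\operatorname{supp}f$, and put $f_j=\chi g_j$. Then $\operatorname{lip}_af_j\le\operatorname{lip}_ag_j+|g_j|\operatorname{lip}_a\chi$, and the last term tends to $|f|\operatorname{lip}_a\chi=0$ in $L^2(m)$.

Let $u\in\mathrm{Lip}_0(B)$. Applying (C) to the measure $m|_B$ produces a competitor for $\mathrm{Ch}_m(u)$, so
$$\mathrm{Ch}_m(u)\le\mathrm{Ch}_{m|_B}(u).\tag{3}$$
If $\|u\|_{L^2(m)}>0$, we write $[u]_m$ for the probability measure $u^2m/\|u\|^2_{L^2(m)}$.

The next lemma is a local version of the HWI inequality of Otto–Villani [OV] and Lott–Villani [LV]. The only issue is that the density vanishes outside $B$. We handle this by using $\log(u^2+t^2)$ at time $t$.

**Lemma 3.** *Let $m$ be $\mathrm{CD}(-k,\infty)$ on $B$. Let $\mu=[u]_m$ and $\nu=[v]_m$ with $u,v\in\mathrm{Lip}_0(B)$. Then*
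$$\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\nu)\le\frac{2\sqrt{\mathrm{Ch}_m(u)}}{\|u\|_{L^2(m)}}\,W_2(\mu,\nu)+\frac k2W_2^2(\mu,\nu).\tag{4}$$

*Proof.* Assume $\|u\|_{L^2(m)}=1$. Let $\Pi$ be a plan from $\mu$ to $\nu$ satisfying (2), so that
$$\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\nu)\le\frac{\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\mu_t)}t+\frac k2W_2^2(\mu,\nu).\tag{5}$$
All the measures $\mu_t=\rho_tm$ are concentrated on one bounded set $E\supseteq B$. Integrate the inequality $p\log p\ge p\log q+p-q$ over $E$, with $p=\rho_t$ and $q=u^2+t^2$. This gives
$$\mathrm{Ent}_m(\mu_t)\ge\int\log(u^2+t^2)\,d\mu_t-t^2m(E).$$
Also $\mathrm{Ent}_m(\mu)\le\int\log(u^2+t^2)\,d\mu$. With $a=\sqrt{u(\gamma_0)^2+t^2}$ and $b=\sqrt{u(\gamma_t)^2+t^2}$, we obtain
$$\frac{\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\mu_t)}t-t\,m(E)\le\int\frac2t\log\frac ab\,d\Pi\le\int\frac{2|u(\gamma_0)-u(\gamma_t)|}{t\,b}\,d\Pi .$$

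Put $C=\mathrm{Lip}(u)\operatorname{diam}B$, so that $|u(\gamma_0)-u(\gamma_t)|\le Ct$. Since $b\ge t$, we have $|u(\gamma_0)|\le b+Ct\le(1+C)b$. The last integrand is therefore at most $2C(1+C)/|u(\gamma_0)|$. This bound is integrable, because $\int|u(\gamma_0)|^{-1}d\Pi=\int|u|\,dm$. By the reverse Fatou lemma and Cauchy–Schwarz,
$$\limsup_{t\downarrow0}\frac{\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\mu_t)}t\le2\int\frac{\operatorname{lip}_au}{|u|}(\gamma_0)\,|\gamma|\,d\Pi\le2\|\operatorname{lip}_au\|_{L^2(m)}W_2(\mu,\nu).$$
Together with (5), this proves (4) with $\|\operatorname{lip}_au\|_{L^2(m)}$ in place of $\sqrt{\mathrm{Ch}_m(u)}$.

Now apply that inequality to the approximations $u_j$ of $u$ given by (C). The densities of $[u_j]_m$ converge in $L^1(m)$ to that of $\mu$. Since $B$ is bounded, $W_2([u_j]_m,\mu)\to0$, and Fatou's lemma gives $\mathrm{Ent}_m(\mu)\le\liminf_j\mathrm{Ent}_m([u_j]_m)$. This proves (4). ∎

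**Lemma 4.** *Let $m_n\rightharpoonup m$, with every $m_n$ being $\mathrm{CD}(-k,\infty)$ on $B$. Then, for every $u\in\mathrm{Lip}_0(B)$,*
$$\mathrm{Ch}_m(u)\le\liminf_n\mathrm{Ch}_{m_n}(u)\le\limsup_n\mathrm{Ch}_{m_n}(u)\le\int(\operatorname{lip}_au)^2dm .$$

*Proof.* The last inequality holds because $\mathrm{Ch}_{m_n}(u)\le\int(\operatorname{lip}_au)^2dm_n$, and this integrand is bounded, boundedly supported and upper semicontinuous.

For the first, let $L=\liminf_n\mathrm{Ch}_{m_n}(u)$. We may assume $\|u\|_{L^2(m)}=1$, and we put $\mu=[u]_m$. Let $v\in\mathrm{Lip}_0(B)$ be nonzero in $L^2(m)$. The functions $v^2$ and $v^2\log v^2$ are bounded, continuous and boundedly supported. Hence
$$\|v\|_{L^2(m_n)}\to\|v\|_{L^2(m)},\qquad W_2([v]_{m_n},[v]_m)\to0,\qquad \mathrm{Ent}_{m_n}([v]_{m_n})\to\mathrm{Ent}_m([v]_m),$$
and the same holds for $u$. So (4) for $m_n$ passes to the limit. For $\nu=[v]_m$ it gives
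$$\mathrm{Ent}_m(\mu)-\mathrm{Ent}_m(\nu)\le2\sqrt L\,W_2(\mu,\nu)+\tfrac k2W_2^2(\mu,\nu).\tag{6}$$

Inequality (6) extends to every probability measure $\nu=\sigma\,m|_B$ of finite entropy. If $\sigma$ is bounded, approximate $\sqrt\sigma$ almost everywhere on $B$ by uniformly bounded functions in $\mathrm{Lip}_0(B)$. In general, truncate $\sigma$ and normalize. In both steps the entropies and the distances converge.

Now apply (F3) to the finite measure $m|_B$. By (6) it yields $\mathrm{Ch}_{m|_B}(|u|)\le L$. By (3) and (F1), $\mathrm{Ch}_m(u)\le L$. ∎

*Proof of Theorem 2.* For $f,g\in\mathrm{Lip}_0(B)$, Lemma 4 and the parallelogram identity for $m_n$ give
$$\mathrm{Ch}_m(f+g)+\mathrm{Ch}_m(f-g)\le\liminf_n\big(2\mathrm{Ch}_{m_n}(f)+2\mathrm{Ch}_{m_n}(g)\big)\le2\int\big[(\operatorname{lip}_af)^2+(\operatorname{lip}_ag)^2\big]dm .$$
By (C) and the lower semicontinuity of $\mathrm{Ch}_m$, it follows that
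$$\mathrm{Ch}_m(f+g)+\mathrm{Ch}_m(f-g)\le2\mathrm{Ch}_m(f)+2\mathrm{Ch}_m(g)$$
for all $f,g\in H^{1,2}(m)$ with supports $\Subset B$. Replacing $(f,g)$ by $(f+g,f-g)$ gives the opposite inequality. ∎

## 4. Hilbertianity is a local property

The global form of the next lemma is well known; see [AGS2] and [GP, Theorem 4.3.3]. We use the same identity (7) as the classical proof.

**Lemma 5.** *An open set $U$ is Hilbertian if and only if, for all $f,g\in H^{1,2}(m)$,*
$$|\nabla(f+g)|^2+|\nabla(f-g)|^2=2|\nabla f|^2+2|\nabla g|^2\quad m\text{-a.e. on }U.$$
*In particular, an open set covered by Hilbertian open sets is Hilbertian.*

*Proof.* The "if" part follows by integration, and the last assertion follows from the equivalence by separability.

Suppose $U$ is Hilbertian. On Sobolev functions with support $\Subset U$, we then have $\mathrm{Ch}_m(f)=\mathcal E(f,f)$ for a symmetric bilinear form $\mathcal E$. Let $f$ be a bounded function of this kind, and let $h\in\mathrm{Lip}_0(U)$.

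By (F2) there are seminorms $p_z$ on $\mathbb R^2$ such that, for any $a,b\in L^\infty(m)$, we have $|aDf+bDh|(z)=p_z(a(z),b(z))$ a.e. (Define $p_z$ on rational constants and approximate by simple functions.) The function $q(s)=p_z(1,sf(z))^2$ is convex, and for small $\varepsilon>0$
$$|\nabla(f+\varepsilon fh)|^2=(1+\varepsilon h)^2\,q\Big(\frac{\varepsilon}{1+\varepsilon h}\Big),\qquad\Big|\nabla\Big(\frac{f^2}2+\varepsilon h\Big)\Big|^2=f^2\,q\Big(\frac\varepsilon{f^2}\Big).$$
Where $f=0$, the second expression is to be read as $\varepsilon^2|\nabla h|^2$, and $q$ is constant.

The right derivatives at $\varepsilon=0$ are $2h|\nabla f|^2+q'(0+)$ and $q'(0+)$. The difference quotients are dominated by a multiple of $|\nabla f|^2+|\nabla h|^2$. Integrating and subtracting gives
$$2\int h|\nabla f|^2dm=2\mathcal E(f,fh)-\mathcal E(f^2,h).\tag{7}$$
The right side is a quadratic form in $f$. Since $h$ is arbitrary, the pointwise identity holds for bounded $f,g$ with supports $\Subset U$. Truncation, cutoff and the locality in (F1) give the general case. ∎

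## 5. Stability of the curvature-dimension inequality

We follow the classical scheme of [St, LV], treating the right side of (1) with Young measures. Fix $x\in Z$ and $0<R<\infty$, and write $B_s=B_s(x)$.

**Proposition 6.** *Let $m_n\rightharpoonup m$, with $m_n$ being $\mathrm{CD}(K_n,N_n)$ on $B_{3R}$. Let $K,N$ be real numbers with $K\le\liminf K_n$ and $N\ge\limsup N_n$. Then every pair of probability measures $\mu_0,\mu_1$ concentrated on $B_R\cap\operatorname{supp}m$ satisfies $\mathrm{CD}(K,N)$ for $m$, along geodesics contained in $\operatorname{supp}m$.*

*Proof.* We may assume $m(B_R)>0$. After discarding finitely many $n$, we have $m_n(B_R)\ge m(B_R)/2$, $K_n\ge K-1$ and $N_n\le N+1$. Fix a nonnegative $\chi\in\mathrm{Lip}_0(Z)$ equal to $1$ on $B_{4R}$. The finite measures $\chi m_n$ converge weakly to $\chi m$, and so form a tight family.

*Step 1: compactness.* Let $S_n=\operatorname{supp}m_n\cap\overline{B_{2R}}$, and take $z\in S_n$ and $0<\varepsilon<R$. Apply (1) to the normalized restrictions of $m_n$ to $B_\varepsilon(z)$ and $B_R$, at time $t=\varepsilon/(4R)$. The intermediate measure is concentrated on $B_{2\varepsilon}(z)$. Hence Hölder's inequality gives
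$$m_n(B_{2\varepsilon}(z))\ge\Big(\min_{0\le\theta\le4R}\tau^{(t)}_{K-1,N+1}(\theta)\Big)^{N+1}\frac{m(B_R)}2=:c_\varepsilon>0.\tag{8}$$
By tightness there is a compact set $C_\varepsilon$ with $m_n(B_{4R}\setminus C_\varepsilon)<c_\varepsilon$ for all $n$. By (8), every $S_n$ lies in the $2\varepsilon$-neighbourhood of $C_\varepsilon$. Thus $\bigcup_nS_n$ is totally bounded. Inequality (8) also shows that every limit point of a sequence $z_n\in S_n$ lies in $\operatorname{supp}m$.

*Step 2: approximation of the marginals.* Let $G_m(\mu)=(\mathrm{id},w_\mu)_\#\mu$, a probability measure on $Z\times[0,\infty]$. Call $\mu$ *approximable* if $G_{m_n}(\mu^n)\to G_m(\mu)$ weakly for some probability measures $\mu^n$ concentrated on $B_R$ with bounded $m_n$-densities. By a diagonal argument, this class is closed under weak convergence of $G_m(\cdot)$. We claim that it contains every $\mu$ concentrated on $B_R\cap\operatorname{supp}m$.

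If $\mu=\rho m$ with $\rho\in\mathrm{Lip}_0(B_R)$, take $\mu^n=\rho m_n/\int\rho\,dm_n$. This works because $\int\rho\,dm_n\to1$ and $1/\rho:Z\to[0,\infty]$ is continuous.

For bounded continuous $\varphi$, the integral $\int\varphi\,dG_m(\rho m)=\int\varphi(z,1/\rho)\rho\,dm$ is continuous in $\rho\in L^1(m)$. So the claim holds for all absolutely continuous $\mu$.

Finally let $\mu=\rho m+\mu^s$, with $\mu^s$ concentrated on an $m$-null subset of $B_R\cap\operatorname{supp}m$. Approximate $\mu^s$ by finitely many atoms in that subset, and spread each atom over a tiny ball in $B_R$. This gives measures $h_jm\to\mu^s$, of the same mass as $\mu^s$, with
$$\int_{\{h_j>0\}}\frac{h_j}{\rho+h_j}\,dm\le m(\{h_j>0\})\to0.$$
Thus $1/(\rho+h_j)$ tends to $1/\rho$ in $\rho m$-measure, and to $0$ in $h_jm$-measure. Hence $G_m((\rho+h_j)m)\to G_m(\mu)$, which proves the claim.

*Step 3: passage to the limit.* Let $\mu_0^n,\mu_1^n$ approximate $\mu_0,\mu_1$ as in Step 2, and let $\Pi_n$ be a plan between them satisfying (1). By (2), its marginals $\mu^n_t$ are absolutely continuous, so its geodesics lie in $S_n$. By Step 1 and the Arzelà–Ascoli theorem, the measures
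$$\widehat\Pi_n=(\mathrm{id},\,w_{\mu^n_0}\circ e_0,\,w_{\mu^n_1}\circ e_1)_\#\Pi_n$$
are concentrated on one compact subset of $\mathrm{Geo}(Z)\times[0,\infty]^2$. Pass to a subsequence converging weakly to some $\widehat\Pi$.

The first marginal $\Pi$ of $\widehat\Pi$ is an optimal geodesic plan from $\mu_0$ to $\mu_1$, since $W_2(\mu_0^n,\mu_1^n)\to W_2(\mu_0,\mu_1)$. Its geodesics lie in $\operatorname{supp}m$ by Step 1. Write $(\gamma,s_0,s_1)$ for the coordinates. Under $\widehat\Pi$, the pair $(\gamma_i,s_i)$ has law $G_m(\mu_i)$. Therefore $s_i=w_{\mu_i}(\gamma_i)$ almost everywhere.

Fix $0<t<1$, $K'<K$ and $N'>N$. For large $n$,
$$\mathcal U_{N'}(\mu^n_t|\chi m_n)\ge\int\Big[\tau^{(1-t)}_{K',N'}(|\gamma|)\,s_0^{1/N'}+\tau^{(t)}_{K',N'}(|\gamma|)\,s_1^{1/N'}\Big]d\widehat\Pi_n .$$
The integrand is nonnegative and lower semicontinuous, and (F4) applies on the left. So $\Pi$ satisfies (1) with parameters $K',N'$. Let $K'\uparrow K$, and then $N'\downarrow N$ for the remaining exponent. Fatou's lemma on the right and dominated convergence on the left finish the proof. ∎

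## 6. Proof of Theorem 1

Fix $x\in\Omega_\infty$ and the corresponding points $y_n$. Put $r=\liminf_nr_n(y_n)$, and let $R\le r/8$ be positive and finite. For large $n$,
$$3R+d(x,y_n)<r_n(y_n)/2 .$$
Hence $B_{3R}(x)$ is Hilbertian for $m_n$, and $m_n$ is $\mathrm{CD}(K_n(y_n),N_n(y_n))$ on $B_{3R}(x)$. Since (1) implies (2), $m_n$ is also $\mathrm{CD}(-k,\infty)$ there, for some $k$ independent of $n$.

By Theorem 2, $B_{3R}(x)$ is Hilbertian for $m_\infty$. By Proposition 6, every pair concentrated on $B_R(x)\cap\operatorname{supp}m_\infty$ satisfies $\mathrm{CD}(K_\infty(x),N_\infty(x))$ in $X_\infty$. Since $r/8=r_\infty(x)/2$, these statements and Lemma 5 give (a) and (b) at $x$. As $x$ is arbitrary, Lemma 5 also shows that $\Omega_\infty$ is Hilbertian.

If $r_\infty(x)=\infty$, then $R$ is arbitrary. So $X_\infty$ is Hilbertian, and every boundedly supported pair in $\operatorname{supp}m_\infty$ satisfies $\mathrm{CD}(K_\infty(x),N_\infty(x))$. That is, $X_\infty$ is $\mathrm{RCD}(K_\infty(x),N_\infty(x))$. ∎

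**Remark.** The global RCD condition is also commonly stated for all absolutely continuous marginals with finite second moments. That form follows from the one with bounded supports by a standard argument. By [GRS], on such a space the optimal geodesic plan $\Pi$ starting from an absolutely continuous measure is unique and induced by a map. Split $\Pi$ into countably many mutually singular pieces whose endpoint marginals have bounded supports and densities. By uniqueness, each normalized piece satisfies (1) and (2), so $\mu_t\ll m$. Applying [GRS] from $\mu_t$ to each endpoint shows that $e_t$ is injective on a set of full $\Pi$-measure. The pieces therefore have mutually singular marginals at each time, and their inequalities (1) add up.
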